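\documentclass[10pt]{report}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Heat Balance and Stochastic Completeness of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wojciechowski's theorem that an infinite, locally finite, connected graph is stochastically complete if the reciprocals of the maximum valences on the spheres about a vertex have divergent sum, and that for model trees this condition is also necessary. Both statements follow from one identity, obtained by summing the heat equation over a ball. The proof uses finite matrices and monotone convergence, and needs no $\lambda$-harmonic functions, maximum principle or symmetrization. It also gives explicit bounds on the heat lost by a given time and on the mean lifetime of heat in a rapidly branching tree.
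\end{abstract}

\tableofcontents

\chapter{Introduction}

\section{Introduction and Statement of Results}

Our aim is to prove the sharp valence criterion for stochastic completeness directly from the definition. A graph is stochastically complete if its heat kernel has total mass one at all times. Dodziuk and Mathai \cite{Do-Mat} showed that this holds when the valence is bounded. Wojciechowski \cite[Theorem 3.3.4]{Woj} showed that it is enough to have
\[ \sum_{r=0}^\infty \frac{1}{M(r)} = \infty, \]
where $M(r)$ is the largest valence at distance $r$ from a fixed vertex. He also proved that this is optimal: a model tree with branching $n(r)$ is stochastically complete exactly when $\sum 1/n(r) = \infty$ \cite[Theorem 3.2.1]{Woj}. We reprove both statements. The first is obtained in the stronger form of \cite[Theorem 4.2]{Woj2}, in which only the edges leading away from the fixed vertex are counted. We do not treat the other topics of \cite{Woj}, such as the spectrum.

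The proofs in \cite{Woj, Woj2} have two stages. Stochastic incompleteness is first shown to be equivalent to the existence of a bounded, positive solution of $\Delta v = \lambda v$ with $\lambda<0$, and the growth of such solutions is then estimated. Huang \cite[Section 5]{Huang} reduced the second stage of the completeness criterion to a few lines by means of a test function. His argument rests on a Khas'minskii criterion, which he derives from a weak Omori--Yau maximum principle, which is derived in turn from the same equivalence. Two other routes avoid the equivalence. One can insert Huang's function into the barrier argument of Weber \cite[Section 4]{Weber}, which uses the parabolic maximum principle and passes through uniqueness for the heat equation. Or one can construct the associated Markov chain, identify its transition function with the heat kernel, and apply the explosion criterion for sums of exponential holding times \cite[Chapter 2]{Norris}. With either route the incompleteness of trees is a separate matter.

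Here there is a single stage, common to both statements. The heat missing from a ball equals the net amount which has crossed its boundary. Bounding this amount from above gives the completeness criterion, and bounding it from below gives the converse for trees. Each deduction takes a few lines, and the only other input is that Dirichlet heat kernels are non-negative and increase with the domain.

The idea comes from Feller's treatment of pure birth processes \cite[Chapter XVII, Section 4]{Feller}, where the first forward equations are added up, integrated in time and divided by the birth rate. We use spheres in place of states. The point to be dealt with is that heat on a graph also flows back towards the center. This flow has a favorable sign in the completeness criterion, and on a tree it is absorbed into a convergent product. The principle that lost heat must cross every sphere also appears, for resolvents and together with energy estimates, in recent proofs of capacity and volume criteria \cite{GHHS, DHLZ}.

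In Chapter 2 we construct the heat kernel and prove the balance identity. In Chapter 3 we apply it, first to general graphs and then to trees. None of the works cited is needed for the proofs.

\section{Notation and Fundamentals}

Throughout, $G=(V,E)$ is an infinite, locally finite, connected graph without loops or multiple edges. We write $x \sim y$ for adjacent vertices and $m(x)$ for the valence of $x$. The Laplacian is
\[ \Delta f(x) = \sum_{y \sim x} \big( f(x) - f(y) \big). \]
Its matrix is symmetric, with $m(x)$ on the diagonal and entries $-1$ or $0$ elsewhere.

Fix a vertex $x_0$, let $r(x)$ be the distance from $x$ to $x_0$, and put
\[ S_r = \{ x \mid r(x) = r \}, \qquad B_r = \{ x \mid r(x) \leq r \}. \]
These sets are finite and non-empty. For $x \in S_r$, let $m_{+1}(x)$ be the number of neighbors of $x$ in $S_{r+1}$, and let
\[ M_+(r) = \max_{x \in S_r} m_{+1}(x), \qquad M(r) = \max_{x \in S_r} m(x). \]
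Then $1 \leq M_+(r) \leq M(r)$.

When $\Delta f$ is summed over $B_r$, the two terms belonging to an edge inside $B_r$ cancel. Every edge leaving $B_r$ joins $S_r$ to $S_{r+1}$, so that
\begin{equation}\label{green}
\sum_{y \in B_r} \Delta f(y) = \sum_{y \in S_r} \ \sum_{\substack{z \in S_{r+1} \\ z \sim y}} \big( f(y) - f(z) \big).
\end{equation}

\chapter{The Heat Kernel}

\section{Construction of the Heat Kernel}

We use the standard definition by exhaustion \cite{Do, Woj, Weber}. For a finite set $D \subset V$, let $\Delta_D$ be the $D \times D$ block of the matrix of $\Delta$. Thus $\Delta_D f = \Delta f$ on $D$ whenever $f$ vanishes outside $D$. Let $p_t^D(x,y)$ be the entries of the symmetric matrix $e^{-t\Delta_D}$, extended by zero to $V \times V$. Differentiating the exponential gives
\begin{equation}\label{heat}
\frac{\partial}{\partial t} p_t^D(x,y) = -\Delta_y \, p_t^D(x,y), \qquad p_0^D(x,y) = \delta_x(y) \qquad \textrm{for } x,y \in D.
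\end{equation}

\begin{lemma}\label{monotone}
If $D \subseteq D'$ are finite and $t \geq 0$, then $0 \leq p_t^D \leq p_t^{D'}$.
\end{lemma}

\begin{proof}
Let $c$ be the largest valence on $D'$. The matrix $cI - \Delta_{D'}$ has non-negative entries, and $cI - \Delta_D$ is a block of it. Hence each entry of $(cI - \Delta_D)^k$ lies between zero and the corresponding entry of $(cI - \Delta_{D'})^k$. Now use
\[ e^{-t\Delta_D} = e^{-ct} \sum_{k=0}^\infty \frac{t^k}{k!} (cI - \Delta_D)^k \]
and the same formula for $D'$.
\end{proof}

\begin{definition}
Write $p_t^R$ for $p_t^{B_R}$. The \emph{heat kernel} of $G$ is the increasing limit $p_t(x,y) = \lim_{R \to \infty} p_t^R(x,y)$. Set
\[ P_t \one(x) = \sum_{y \in V} p_t(x,y), \qquad P_t^R \one(x) = \sum_{y \in B_R} p_t^R(x,y). \]
The graph is \emph{stochastically complete} if $P_t \one(x) = 1$ for all $x \in V$ and $t>0$, and \emph{stochastically incomplete} otherwise.
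\end{definition}

By Lemma \ref{monotone}, every exhaustion of $V$ by finite sets has the same limit, so $p$ is the kernel of \cite[Section 2.1]{Woj}. By monotone convergence, $P_t^R \one(x)$ increases to $P_t \one(x)$. The next lemma shows, in particular, that these limits are finite.

\section{Heat Balance}

Fix a vertex $x$, a time $t > 0$ and a radius $R \geq r(x)$. We record the time which heat started at $x$ spends at each vertex and on each sphere:
\[ w(y) = \int_0^t p_s^R(x,y) \, ds, \qquad W(r) = \sum_{y \in S_r} w(y). \]
Note that $w \geq 0$ and that $w$ vanishes outside $B_R$.

\begin{lemma}\label{balancelemma}
For $r(x) \leq r \leq R$,
\begin{equation}\label{balance}
1 - \sum_{y \in B_r} p_t^R(x,y) = \sum_{y \in S_r} \ \sum_{\substack{z \in S_{r+1} \\ z \sim y}} \big( w(y) - w(z) \big).
\end{equation}
Moreover, $P_t \one(x) \leq 1$ and
\begin{equation}\label{time}
\sum_{r=0}^R W(r) = \int_0^t P_s^R \one(x) \, ds \leq t.
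\end{equation}
\end{lemma}

\begin{proof}
Integrating (\ref{heat}) in time gives $\delta_x(y) - p_t^R(x,y) = \Delta w(y)$ for $y \in B_R$. Summing over $B_r$ and applying (\ref{green}) gives (\ref{balance}). When $r = R$, every $w(z)$ in (\ref{balance}) is zero, so $P_t^R \one(x) \leq 1$. As this holds for all $t$ and $R$, the other two assertions follow.
\end{proof}

\begin{remark}
The heat kernel is sometimes defined as the smallest non-negative fundamental solution of the heat equation. We do not use this description, but we check that it gives the same kernel. Since $0 \leq p^R \leq 1$, we may let $R \to \infty$ in the integrated form of (\ref{heat}), which shows that $p$ is a fundamental solution. Suppose that $q_t \geq 0$ solves the heat equation with $q_0 = \delta_x$, and let $D$ be a finite set containing $x$. On $D$ we have $\frac{\partial}{\partial t} q_t + \Delta_D q_t = g_t$, where $g_t(y) = \sum_{z \sim y, \, z \notin D} q_t(z) \geq 0$. Therefore, on $D$,
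\[ q_t = e^{-t\Delta_D} \delta_x + \int_0^t e^{-(t-s)\Delta_D} g_s \, ds \geq p_t^D(x, \cdot), \]
and so $q_t \geq p_t(x,\cdot)$.
\end{remark}

\chapter{Stochastic Completeness and Incompleteness}

\section{General Graphs}

We begin with the sufficient condition, which we prove in a quantitative form.

\begin{theorem}\label{complete}
For every vertex $x$, every $t > 0$ and every $R \geq r(x)$,
\begin{equation}\label{loss}
\big( 1 - P_t \one(x) \big) \sum_{r = r(x)}^R \frac{1}{M_+(r)} \leq t.
\end{equation}
Hence $G$ is stochastically complete if $\sum_{r=0}^\infty 1/M_+(r) = \infty$, and in particular if $\sum_{r=0}^\infty 1/M(r) = \infty$.
\end{theorem}

The idea is that lost heat has crossed every sphere beyond $x$. Crossing $S_r$ costs a time of at least $1/M_+(r)$ per unit of heat, and only time $t$ is available.

\begin{proof}
Drop the terms $-w(z)$ from (\ref{balance}). For $r(x) \leq r \leq R$ this gives
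\[ 1 - P_t \one(x) \leq 1 - \sum_{y \in B_r} p_t^R(x,y) \leq M_+(r) W(r). \]
Divide by $M_+(r)$, sum over $r$ and use (\ref{time}) to obtain (\ref{loss}). If the series diverges, letting $R \to \infty$ forces $P_t \one(x) \geq 1$. By Lemma \ref{balancelemma}, $P_t \one(x) = 1$.
\end{proof}

\begin{remark}
The weights $1/M_+(r)$ are the increments of Huang's test function \cite[Section 5]{Huang}, and the summation over $r$ is dual to his computation of its Laplacian. Because the weights are applied to the heat kernel itself, no criterion is needed to convert the estimate into stochastic completeness.
\end{remark}

\section{Model Trees}

Let $n(0), n(1), \ldots$ be positive integers. The \emph{model tree} $T_n$ is the tree with root $x_0$ in which $m_{+1}(x) = n(r)$ for all $x \in S_r$. The following theorem shows that the condition of the previous section is sharp.

\begin{theorem}\label{models}
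The model tree $T_n$ is stochastically complete if and only if $\sum_{r=0}^\infty 1/n(r) = \infty$.
\end{theorem}

For the necessity we bound the total time which heat spends in the tree. Symmetry plays no part in this, so we assume only a lower bound on the branching.

\begin{lemma}\label{lifetime}
Let $G$ be a tree with $m_{+1}(x) \geq n(r)$ for all $r \geq 0$ and $x \in S_r$. Then
\[ 1 + \int_0^\infty P_s \one(x_0) \, ds \leq \prod_{r=0}^\infty \left( 1 + \frac{1}{n(r)} \right). \]
\end{lemma}

\begin{proof}
Take $x = x_0$ in (\ref{balance}). The left side is at most $1$. Each vertex of $S_{r+1}$ has exactly one neighbor in $S_r$, so the right side is at least $n(r) W(r) - W(r+1)$. Thus
\[ n(r) W(r) \leq 1 + W(r+1) \qquad \textrm{for } 0 \leq r \leq R. \]
Put $U(r) = 1 + \sum_{j \geq r} W(j)$, so that $U(R+1) = 1$ and $1 + W(r+1) \leq U(r+1)$. Then
\[ U(r) = U(r+1) + W(r) \leq \left( 1 + \frac{1}{n(r)} \right) U(r+1). \]
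Iterating and using (\ref{time}), we get
\[ 1 + \int_0^t P_s^R \one(x_0) \, ds = U(0) \leq \prod_{r=0}^R \left( 1 + \frac{1}{n(r)} \right). \]
Let $R \to \infty$ and then $t \to \infty$, using monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{models}]
On $T_n$ we have $M_+(r) = n(r)$. If the series diverges, then $T_n$ is stochastically complete by Theorem \ref{complete}. If it converges, then the product in Lemma \ref{lifetime} is finite. Hence $P_s \one(x_0)$ is integrable over $(0,\infty)$, and so $P_s \one(x_0) < 1$ for some $s>0$.
\end{proof}

\begin{remark}
The last two sentences apply to every tree as in Lemma \ref{lifetime}, which recovers the comparison result \cite[Theorem 3.3.2]{Woj}. They also show that no weaker condition on $M(r)$ can replace the one in Theorem \ref{complete}. Given integers $M(r) \geq 2$ with $\sum 1/M(r) < \infty$, the model tree with $n(0) = M(0)$ and $n(r) = M(r) - 1$ for $r \geq 1$ has valence $M(r)$ on $S_r$ and is stochastically incomplete.
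\end{remark}

\begin{remark}
Products of the kind in Lemma \ref{lifetime} occur in \cite[Section 3.2]{Woj} as bounds for radial $\lambda$-harmonic functions. The integral in the lemma is the mean lifetime of the associated Markov chain. For bounds on this lifetime by Lyapunov functions, see \cite{Men-Pet}.
\end{remark}

\end{document}
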